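\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Correcting Contextual Deletions with Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A contextual deletion removes the bit that follows a run of length at least $k$. Chen, Milenkovic, Ribeiro, and Sima introduced these errors as a model for nanopore readouts. For $k=C\log n$ with $C\in(1/2,1)$, they constructed efficient codes correcting a constant number $t$ of them, with redundancy roughly $2(1-C)t\log n$ to $8(1-C)t\log n$, depending on $t$. We give a short, elementary proof of a stronger statement. We label bits so that a contextual deletion removes one label and changes no other, and we store the first $t$ power sums of the labels. This one construction works for every $t$, runs in polynomial time with an exponent independent of $t$, and has redundancy $(1-C)t\log n+O(t\log\log n)$. For constant $t$ the leading term is optimal, which closes the factor-of-two gap between the known upper and lower bounds when $C>1/2$.
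\end{abstract}

\section{Introduction}

Deletions are hard to correct because they shift the symbols that survive. A checksum that weights each bit by its position is disturbed in every term after the first deletion. For one deletion this disturbance can be undone at essentially optimal cost~\cite{VT65,Lev65}. For two or more, even the leading term of the optimal redundancy is unknown.

DNA-based data storage gives a reason to study more structured deletions. Nanopore sequencers tend to lose symbols in particular contexts, notably after long runs of one symbol~\cite{YGM17}. Chen, Milenkovic, Ribeiro, and Sima~\cite{CMRS26} turned this observation into a combinatorial model. They showed that efficient codes for it can have much less redundancy than codes for arbitrary deletions. Their proof reduces the problem to correcting arbitrary deletions in a shorter string.

We show that this reduction can be avoided. In their range of parameters, the long runs of a typical string survive all contextual deletions. The long runs therefore provide coordinates that do not shift, and a classical checksum in these coordinates locates the errors.

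\subsection{The Model}

Strings are binary, logarithms are to base $2$, $\bar b$ is the complement of the bit $b$, and $b^a$ is the string of $a$ copies of $b$. A \emph{run} is a maximal constant substring. Given a threshold $k$, a run is \emph{long} if its length is at least $k$. The following definition is from~\cite{CMRS26}.

\begin{definition}[Contextual deletions and codes]
A \emph{pattern of contextual deletions} in a string $x$ removes a set of bits, each of which immediately follows a long run of $x$. A set $\mathcal C\subseteq\bits^n$ is a \emph{$(t,k)$-contextual deletion-correcting code} if no string arises from two different members of $\mathcal C$ by at most $t$ contextual deletions each. Its \emph{redundancy} is $n-\log|\mathcal C|$.
\end{definition}

Throughout, $k=\lceil C\log n\rceil$ for a constant $C\in(0,1)$.

\subsection{Our contributions}

Our aim is a simple proof of the main constructive result of~\cite{CMRS26}.

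\begin{theorem}[{\cite[Theorem 4]{CMRS26}}]\label{thm:old}
Fix $C\in(1/2,1)$, an integer $t\ge1$, and a small $\varepsilon>0$. For all large $n$ there is a $(t,k)$-contextual deletion-correcting code of length $n$, encodable and decodable in time $n^{O(t)}$, whose redundancy is at most
\begin{enumerate}
\item $(2(1-C)+\varepsilon)\log n$ if $t=1$;
\item $(8(1-C)+\varepsilon)\log n$ if $t=2$;
\item $(8(1-C)t+\varepsilon)\log n$ if $t\ge3$.
\end{enumerate}
\end{theorem}

All three cases follow at once from the next theorem.

\begin{theorem}[Efficient codes from power sums]\label{thm:main}
Fix $C\in(1/2,1)$. For all large $n$ and every integer $1\le t\le n/\log n$, there is a $(t,k)$-contextual deletion-correcting code of length $n$ with redundancy at most
\[
(1-C)\,t\log n+t\log\log n+9t+2 .
\]
Construction, encoding, and decoding are deterministic and take time polynomial in $n$, with an exponent independent of $t$.
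\end{theorem}

The proof in~\cite{CMRS26} extracts a subsequence of length about $n^{2(1-C)}$ and shows by a case analysis that contextual deletions act on it as ordinary deletions. It then applies a different deletion code in each of the three cases~\cite{VT65,GH21,SGB20}. Our proof uses no deletion code. Its only outside ingredients are Markov's inequality, Bertrand's postulate, and Newton's identities.

To show that the leading term in Theorem~\ref{thm:main} cannot be improved, and for completeness, we also give short proofs of the two redundancy bounds of~\cite{CMRS26}.

\begin{theorem}[{Redundancy bounds, cf.~\cite[Theorems 2 and 3]{CMRS26}}]\label{thm:bounds}
Fix $C\in(0,1)$ and an integer $t\ge1$. For all large $n$, the least redundancy of a $(t,k)$-contextual deletion-correcting code of length $n$ is
\begin{enumerate}
\item at least $(1-C)\,t\log n-t\log\log n-O_t(1)$;
\item at most $2(1-C)\,t\log n+6t+1$.
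\end{enumerate}
\end{theorem}

Thus, for $C\in(1/2,1)$ and constant $t$, the least redundancy is $(1-C)t\log n\pm O(t\log\log n)$, and efficient codes attain it. In this range, Theorem~\ref{thm:main} also implies~\cite[Theorem 5]{CMRS26}, which achieves an exponent independent of $t$ with more than $18(1-C)t\log n$ redundant bits. We do not treat that theorem for $C\le1/2$, or the constant-threshold channel of~\cite{CMRS26}.

\subsection{Related work}

\paragraph{Contextual deletions}
Besides the model, we take three supporting ideas from~\cite{CMRS26}. We restrict to strings with few long runs and no two adjacent ones, we encode into such strings by ranking (which goes back to Cover~\cite{Cov73}), and we store the checksums in a header without long runs. Section~\ref{sec:bounds} streamlines the packing and greedy arguments of that paper.

\paragraph{Checksums for structured deletions}
When only ones can be deleted, the number of zeros before a given one never changes. Levenshtein~\cite{Lev65b} built codes on this fact. Dolecek and Anantharam~\cite{DA10} used power-sum congruences in such coordinates to correct $t$ repetition errors with redundancy $t\log n+O_t(1)$. Our checksum is theirs, applied to different labels. Indexing by occurrences of a marker appears, for example, in the burst-deletion codes of Lenz and Polyanskii~\cite{LP20}. Xie and Chen~\cite{XC26} obtained first-order optimal codes for a different nanopore model by applying Sidon sets to periodic patterns, which is close in spirit to our approach. What we add is the labeling in Section~\ref{sec:labels}. It handles deleted zeros and deleted ones together, and a deleted bit has only $O(n^{1-C}\log n)$ possible labels.

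\paragraph{Codes for arbitrary deletions}
Efficient codes with the Gilbert--Varshamov redundancy $(2t+o(1))\log n$ were recently obtained by Bui, Hagiwara, Vu, and Wang~\cite{BHVW26} and by Gabrys, Singhvi, and Yaakobi~\cite{GSY26}. En Gad~\cite{EG26} lowered the coefficient to $2t-1$. The seed recycling method of~\cite{BHVW26} is generic. Combined with the count in Section~\ref{sec:gv} and an encoder for strings with few long runs, it suggests another route to Theorem~\ref{thm:old}, one not limited to $C>1/2$. That route needs two stages of hashing and a search over $n^{\Theta(t)}$ confusable strings, and it gives leading term $2(1-C)t\log n$. The construction here needs neither and has half that redundancy.

\subsection{Organization}

Section~\ref{sec:bounds} proves Theorem~\ref{thm:bounds}. Section~\ref{sec:codes} proves Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:old}. It does not use Section~\ref{sec:bounds} and can be read first.

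\section{Bounds on the redundancy for a constant number of contextual deletions}\label{sec:bounds}

In this section $C\in(0,1)$ and $t\ge1$ are fixed, and $n$ is large.

\subsection{Redundancy lower bound}

Cut a string of length $n$ into $M=\lfloor n/(k+1)\rfloor$ disjoint windows of length $k+1$ and a remainder. Let $X$ be the number of windows equal to $0^k1$. For a uniformly random string, $X$ is binomial with mean $\mu=M2^{-k-1}=\Theta(n^{1-C}/\log n)$. The Chernoff bound gives $\Pr[X\le\mu/2]\le e^{-\mu/8}$.

Take a codeword with $X>\mu/2$. Deleting the final $1$ from any $t$ of these windows is a pattern of contextual deletions. These ones lie in different runs and no zero is deleted, so the number of ones remaining in each gap between zeros identifies the pattern. The codeword therefore has at least $\binom Xt\ge(\mu/2t)^t$ outputs of length $n-t$. Different codewords have disjoint sets of outputs, so
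\[
|\mathcal C|\le 2^ne^{-\mu/8}+\frac{2^{n-t}}{(\mu/2t)^t}\le 2^{n+1}(t/\mu)^t .
\]
The redundancy is at least $t\log(\mu/t)-1$, which proves part 1 of Theorem~\ref{thm:bounds}.\hfill$\square$

\subsection{A greedy upper bound}\label{sec:gv}

Let $W(z)$ be the number of positions of $z$ at which a constant substring of length $k$ ends. Its mean over $\bits^n$ is at most $2n2^{-k}$. By Markov's inequality, the set $\mathcal A=\{x\in\bits^n:W(x)\le4n2^{-k}\}$ has at least $2^{n-1}$ members. One deletion raises $W$ by at most $k$. Hence any string obtained from a member of $\mathcal A$ by at most $t$ deletions has $W\le K:=4n2^{-k}+tk$.

Each $x\in\mathcal A$ has at most $(K+1)^t$ outputs, since every deleted bit follows a position counted by $W(x)$. Conversely, suppose $x'\in\mathcal A$ produces $y$, and restore the $n-|y|$ deleted bits from left to right. Each step inserts $\bar b$ directly after an occurrence of $b^k$ in the current string, and so has at most $K$ choices. Thus at most $K^t$ members of $\mathcal A$ produce $y$.

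Each $x\in\mathcal A$ therefore shares an output with at most $(K+1)^{2t}$ members of $\mathcal A$, itself included. Greedy selection gives a code of size at least $2^{n-1}/(K+1)^{2t}$. Since $K+1\le8n^{1-C}$, part 2 of Theorem~\ref{thm:bounds} follows.\hfill$\square$

\section{Efficient contextual deletion-correcting codes via power sums}\label{sec:codes}

We now prove Theorem~\ref{thm:main}. Fix $C\in(1/2,1)$, let $n$ be large, and let $1\le t\le n/\log n$. Set
\[
N=\lceil8n2^{-k}\rceil,\qquad p=\text{the least prime above }2k(N+1),\qquad \ell=\lceil\log p\rceil,\qquad m=n-t(\ell+2)-1 .
\]
By Bertrand's postulate, $p\le4k(N+1)\le40\,n^{1-C}\log n$, so
\begin{equation}\label{eq:ell}
\ell+2\le(1-C)\log n+\log\log n+9 .
\end{equation}
Because $C>1/2$, for large $n$ we have $m\ge2$ and
\begin{equation}\label{eq:large}
4^k\ge32n,\qquad \ell+2<k .
\end{equation}

\subsection{The structured strings}

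Let $\cG$ be the set of strings $x\in\bits^m$ with the following two properties:
\begin{enumerate}
\item[(G1)] $x$ has at most $N$ long runs.
\item[(G2)] $x$ has no substring $b^k\,w\,c^k$ with $b,c\in\bits$ and $|w|\le1$.
\end{enumerate}

\begin{lemma}\label{lem:rank}
There is an injection $\bits^{m-1}\to\cG$ that can be computed and inverted in time polynomial in $n$.
\end{lemma}

\begin{IEEEproof}
A uniformly random string of length $m$ has at most $2n2^{-k}$ long runs on average. By Markov's inequality, it violates (G1) with probability at most $1/4$. By a union bound over the starting position and the length of $w$, it violates (G2) with probability at most $2n\cdot4\cdot4^{-k}\le1/4$. Hence $|\cG|\ge2^{m-1}$. We map each integer $0\le\rho<2^{m-1}$ to the member of $\cG$ with lexicographic rank $\rho$.

To compute this map, let $T(v)$ be the number of members of $\cG$ with prefix $v$. It is zero if $v$ violates (G1) or (G2). Otherwise it depends only on $|v|$, the number of long runs of $v$, and the last $2k$ bits of $v$ (all of $v$, if it is shorter). There are $O(nN4^k)=O(n^3)$ such triples. We tabulate $T$ on them by the recursion $T(v)=T(v0)+T(v1)$, starting from the value $1$ at length $m$.

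The rank of $x$ is $\sum_{i:\,x_i=1}T(x_1\cdots x_{i-1}0)$. To find the string of rank $\rho$, start from the empty prefix $v$ and repeat the following $m$ times: if $\rho<T(v0)$, append $0$; otherwise subtract $T(v0)$ from $\rho$ and append $1$.
\end{IEEEproof}

\subsection{The labels and the checksums}\label{sec:labels}

Cut an arbitrary string $z$ just before each of its long runs. This writes $z=B_0B_1\cdots B_J$, where $B_0$ has no long run and may be empty, and $B_j$ begins with the $j$th long run for $j\ge1$. We call the $B_j$ the \emph{blocks} of $z$.

\begin{definition}[Labels and checksums]
For $j\ge1$, let $b_j$ be the first bit of $B_j$. Each occurrence of $\bar b_j$ in $B_j$ receives the label
\[
2kj+(\text{number of occurrences of $b_j$ before it in $B_j$}).
\]
Other bits receive no label. Let $\Lambda(z)$ be the multiset of all labels, and let
\[
S_r(z)=\sum_{\lambda\in\Lambda(z)}\lambda^r \bmod p,\qquad r=1,\dots,t .
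\]
\end{definition}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Suppose $y$ is obtained from $x\in\cG$ by at most $t$ contextual deletions. Then $x$ can be computed from $y$ and $S_1(x),\dots,S_t(x)$ in time polynomial in $n$.
\end{lemma}

\begin{IEEEproof}
Let $B_0,\dots,B_J$ be the blocks of $x$, where $J\le N$ by (G1). For $j\ge1$, write $B_j=b_j^{a_j}w_j$, where $b_j^{a_j}$ is the long run. Then $w_j$ contains no $k$ equal consecutive bits. By (G2), we have $a_j<2k$ for all $j$, and $|w_j|\ge2$ for $j<J$. The deletions remove the first bit of $w_j$, which is $\bar b_j$, for the indices $j$ in some set $D$. Let $B'_j$ be what remains of $B_j$.

\emph{The blocks of $y$ are $B'_0,\dots,B'_J$.} No block loses its first bit. No block other than $B_J$ loses its last bit, because $|w_j|\ge2$ for $1\le j<J$. So each cut still lies between two runs. For $j\ge1$, the string $B'_j$ still begins with $b_j^{a_j}$. Its later runs are substrings of $w_j$, so they are not long. Finally, $B'_0=B_0$.

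\emph{Each deletion removes one label and changes no other.} The blocks keep their indices and first bits, and no occurrence of $b_j$ is deleted from $B_j$. Every surviving bit therefore keeps its label. The bit deleted from $B_j$ had label $\lambda_j=2kj+a_j$. Hence
\begin{equation}\label{eq:sums}
P_r:=S_r(x)-S_r(y)\equiv\sum_{j\in D}\lambda_j^r\pmod p,\qquad r=1,\dots,t .
\end{equation}

\emph{The missing labels can be found, and they determine $x$.} The decoder knows $d:=|D|=m-|y|$, and $d\le\min(t,N)<p$. Let $\sigma_r$ be the $r$th elementary symmetric function of the $\lambda_j$, $j\in D$, with $\sigma_0=1$. By~\eqref{eq:sums}, Newton's identities read
\[
r\sigma_r\equiv\sum_{i=1}^r(-1)^{i-1}\sigma_{r-i}P_i\pmod p,\qquad r=1,\dots,d .
\]
As $d<p$, they determine $\sigma_1,\dots,\sigma_d$ modulo $p$, and thus the polynomial $\prod_{j\in D}(Z-\lambda_j)$ over $\mathbb F_p$. We find its roots by trying all $p$ values. Since $0\le\lambda_j<2k(N+1)<p$, this gives the $\lambda_j$ as integers. Dividing $\lambda_j$ by $2k$ gives quotient $j$ and remainder $a_j$. For each $j\in D$, inserting $\bar b_j$ after the first $a_j$ bits of $B'_j$ restores $B_j$.
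\end{IEEEproof}

\begin{example}
Let $k=3$, and delete the two underlined bits:
\begin{align*}
x&=1\mid000\underline{1}00110\mid1111\underline{0}01, & \Lambda(x)&=\{9,11,11,16,16\},\\
y&=1\mid00000110\mid111101, & \Lambda(y)&=\{11,11,16\}.
\end{align*}
The first deletion merges two runs and the second shortens a run, but the decoder treats them alike. It computes $P_1=25$ and $P_2=337$, which give $Z^2-25Z+144=(Z-9)(Z-16)$. Since $9=6\cdot1+3$ and $16=6\cdot2+4$, it inserts a $1$ after three bits of block $1$ and a $0$ after four bits of block $2$.
\end{example}

\subsection{Efficient encoding and decoding}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Map a message in $\bits^{m-1}$ to $x\in\cG$ by Lemma~\ref{lem:rank}. Writing $\langle s\rangle$ for the $\ell$-bit binary expansion of $s$, output the codeword
\[
\underbrace{\langle S_1(x)\rangle\,01\,\langle S_2(x)\rangle\,01\cdots\langle S_t(x)\rangle\,01\,\bar x_1}_{\text{header}}\;x .
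\]
Its length is $t(\ell+2)+1+m=n$.

No run contains both bits of a separator $01$, so every run of the header has length at most $\ell+2$. This is less than $k$ by~\eqref{eq:large}. The bit $\bar x_1$ prevents any run from crossing from the header into $x$. The long runs of the codeword are therefore exactly those of $x$.

Consequently, the received string is the intact header followed by a string $y$ obtained from $x$ by at most $t$ contextual deletions. The decoder reads the checksums from the header, recovers $x$ by Lemma~\ref{lem:key}, and recovers the message by Lemma~\ref{lem:rank}.

The redundancy is $n-(m-1)=t(\ell+2)+2$, and~\eqref{eq:ell} gives the stated bound. The table in Lemma~\ref{lem:rank} has $O(n^3)$ entries of at most $n$ bits each. The prime $p\le n$ can be found by trial division, and the checksums, Newton's identities, and root search take $O(nt)$ operations in $\mathbb F_p$. Since $t\le n$, the exponent of the running time does not depend on $t$.
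\end{IEEEproof}

\begin{remark}
For $C<1/2$, almost every string violates (G2). A deletion can then destroy a long run or merge two of them, which shifts the indices of all later blocks. We do not know whether redundancy $(1-C+o(1))\,t\log n$ is achievable in that range.
\end{remark}

\end{document}
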